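\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,parskip}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{question}[lemma]{Question}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}

\title{Rank-Generating Functions of Upho Posets and Undecidability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that no algorithm decides whether a rational power series is the rank-generating function of an upho poset, even when the denominator is fixed. Thus the criterion sought by Fu, Peng, and Zhang does not exist in any effective form. We first show that the rank sizes of upho posets with sufficiently many atoms are exactly the partial sums of Hilbert functions of noncommutative standard graded algebras. We then prove that, in contrast with Macaulay's theorem, recognizing the Hilbert series of these algebras is undecidable for rational series and NP-hard for polynomials. We also obtain a rational series that is realized by left-cancellative homogeneous monoids, but by none with a decidable word problem.
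\end{abstract}

\section{Introduction}\label{sec:intro}

An \emph{upho} (upper homogeneous) poset is a poset isomorphic to all of its principal order filters. The notion is due to Stanley \cite{Sta}. The rank-generating function of a finite type $\N$-graded upho poset is called an \emph{upho function}.

Much of the work on upho posets concerns these series. Gao, Guo, Seetharaman, and Seidel \cite{GGSS} determine the upho functions of planar upho posets, and show that there are uncountably many upho functions. Hopkins \cite{Hop1} shows that the upho function of a lattice is the reciprocal of a polynomial, which led to the theory of cores \cite{Hop2,HL}. Fu, Peng, and Zhang \cite{FPZ} prove that every totally positive series in $1+x\N[[x]]$ is a \emph{regular} upho function, that is, one that comes from a left-cancellative monoid. Matsuoka \cite{Mat} has since shown that some upho posets do not come from monoids. Behind these results is the following problem.

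\begin{question}[{\cite[Questions~1.1 and~7.11]{FPZ}}]\label{q:main}
Can upho functions be recognized by some criterion? Can one at least classify the rational ones?
\end{question}

In this paper, we show that no such criterion or classification can be checked by an algorithm.

\begin{theorem}\label{thm:main}
There is a polynomial $q(x)\in 1+x\Z[x]$ such that no algorithm decides, given $p(x)\in\Z[x]$, whether $p(x)/q(x)$ is an upho function. The same holds for regular upho functions.
\end{theorem}

The input is only a sequence of rank sizes. The difficulty is therefore to control \emph{every} poset with those rank sizes, including the posets that do not come from monoids.

In Section~\ref{sec:3}, we characterize the upho functions whose linear coefficient is large compared with the next two increments. Throughout, a \emph{Hilbert series} means the Hilbert series of a connected graded associative algebra, not necessarily commutative, generated by finitely many elements of degree one.

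\begin{theorem}\label{thm:char}
Let $f(x)=\sum_{n\ge0}c_nx^n\in1+x\N[[x]]$ satisfy $c_1>3(c_3-c_1)^2$. The following are equivalent:
\begin{enumerate}[(a),nosep]
\item $f(x)$ is an upho function;
\item $f(x)$ is a regular upho function;
\item $(1-x)f(x)$ is a Hilbert series.
\end{enumerate}
\end{theorem}

Question~\ref{q:main} thus leads to a much older problem: which series are Hilbert series? For commutative algebras, Macaulay \cite{Mac} answers this by explicit inequalities between consecutive coefficients. For associative algebras, Bell and Zelmanov \cite{BZ} determine the possible growth functions up to asymptotic equivalence. Anick \cite{Ani} proves undecidability results about the Hilbert series of a \emph{given} finitely presented algebra, but these do not concern the existence of an algebra with a given series.

In Section~\ref{sec:4}, we construct series whose coefficients force every monomial algebra that realizes them to encode a weighted digraph with prescribed statistics. In Section~\ref{sec:5}, we encode Wang tilings in such digraphs. In Section~\ref{sec:6}, we combine these constructions to prove Theorem~\ref{thm:main} together with its algebraic counterpart.

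\begin{theorem}\label{thm:hilbert}
For the same $q(x)$, no algorithm decides, given $p(x)\in\Z[x]$, whether $p(x)/q(x)$ is a Hilbert series. The same holds for complexity series of subshifts.
\end{theorem}

One might still hope for a criterion of Macaulay's type, with one easily checked condition in each degree. The next theorem excludes this unless $\mathrm{P}=\mathrm{NP}$.

\begin{theorem}\label{thm:np}
Given integers $c_1,\dots,c_n$ in binary, it is NP-hard to decide whether some upho function begins with $1+c_1x+\dots+c_nx^n$. It is also NP-hard to decide whether this polynomial is a Hilbert series.
\end{theorem}

One might also hope for a canonical realization, like the lexicographic ideals of commutative algebra. Two greedy constructions are conjectured to play this role in \cite[Conjectures~4.9 and~7.9]{FPZ}. Our last theorem shows that no computable construction can do so.

\begin{theorem}\label{thm:noncomp}
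There is a rational regular upho function $f(x)$ such that every left-cancellative homogeneous monoid with growth series $f(x)$ has undecidable word problem. There is a rational Hilbert series that is not the Hilbert series of any finitely presented standard graded algebra over any field.
\end{theorem}

Section~\ref{sec:2} collects the background we need, Sections~\ref{sec:3}--\ref{sec:6} contain the proofs, and Section~\ref{sec:7} lists problems that remain open.

\section{Preliminaries}\label{sec:2}

We write $\N=\{0,1,2,\dots\}$. Inequalities between power series are coefficientwise. Digraphs may have loops and pairs of opposite edges, but no multiple edges.

\subsection{Upho Posets and Monoids}

For an element $s$ of a poset $P$, let $V_s=\{p\in P\mid p\ge s\}$. Then $P$ is \emph{upho} if $V_s\cong P$ for all $s\in P$. All upho posets in this paper are \emph{finite type $\N$-graded}. That is, $P$ is a disjoint union of finite sets $P_0=\{\hat0\},P_1,P_2,\dots$, and every maximal chain has the form $p_0\lessdot p_1\lessdot\cdots$ with $p_n\in P_n$. The \emph{atoms} are the elements of $P_1$, and the \emph{rank-generating function} is $F_P(x)=\sum_n|P_n|x^n$.

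Let $\bX^*$ be the free monoid on a finite alphabet $\bX$, and let $|w|$ be the length of a word $w$. A \emph{homogeneous monoid} is a quotient of $\bX^*$ by a congruence that only identifies words of equal length. Its \emph{growth series} counts its elements by length. As in \cite{FPZ}, we call it an \emph{LCH monoid} if it is also left-cancellative.

An LCH monoid ordered by left-divisibility is an upho poset, because left multiplication by $s$ is an isomorphism onto $V_s$. The \emph{regular upho functions} are the growth series of LCH monoids. By \cite[Corollary~3.6]{FPZ}, this agrees with the original definition by colorings.

\subsection{Languages and Hilbert Series}

A nonempty set $L\subseteq\bX^*$ is a \emph{factorial language} if $uv\in L$ implies $u,v\in L$. We write $L_n$ for its set of words of length $n$, and put $L(x)=\sum_n|L_n|x^n$. If each word of $L$ can be extended within $L$ both to the left and to the right, then $L$ is the language of a subshift, and $L(x)$ is the \emph{complexity series} of that subshift.

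A \emph{standard graded algebra} over a field $\Bbbk$ is a quotient $\Bbbk\langle\bX\rangle/I$ by a proper homogeneous ideal, where the letters have degree one. The following lemma is classical.

\begin{lemma}\label{lem:normal}
Over any field, the Hilbert series of standard graded algebras are exactly the series $L(x)$ of factorial languages. For a finitely presented algebra, $L$ can be chosen decidable.
\end{lemma}

\begin{proof}
If $L$ is factorial, then the words outside $L$ span an ideal, and the quotient has Hilbert series $L(x)$. Conversely, given $I$, let $L$ consist of the words that are not the lexicographically largest word of a nonzero homogeneous element of $I$. Then $L$ is factorial and maps to a basis of the quotient. If $I$ is finitely generated, then $L_n$ is found by Gaussian elimination over the subfield generated by the coefficients of the generators. This field is finitely generated, hence computable.
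\end{proof}

In the terminology of \cite[Section~4]{FPZ}, these series are the regular semi-upho functions. Lexicographic segments are not extremal among factorial languages, as a small example shows.

\begin{example}
On the alphabet $\{a<b<c\}$, the five smallest words of length two are $aa,ab,ac,ba,bb$. They allow $10$ words of length three. The five words $aa,ab,ac,ba,ca$ allow $11$.
\end{example}

\subsection{Tilings}

A \emph{tile set} is a nonempty finite set $\Omega$ with two relations $\mathcal H,\mathcal V\subseteq\Omega\times\Omega$. Sets of Wang tiles are examples. A \emph{tiling} of $\Z^2$ or $\N^2$ is a map $\omega$ from that set to $\Omega$ such that
\[
(\omega(i,j),\omega(i+1,j))\in\mathcal H,\qquad(\omega(i,j),\omega(i,j+1))\in\mathcal V\qquad\text{for all }(i,j).
\]
A \emph{seed} is an assignment of tiles to finitely many points. We use two classical results.

\begin{theorem}\label{thm:tiles}\leavevmode
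\begin{enumerate}[(a),nosep]
\item \textup{(Robinson \cite{Rob}.)} There is a tile set for which no algorithm decides whether a given seed extends to a tiling of $\Z^2$.
\item \textup{(Hanf and Myers \cite{Han,Mye}.)} There is a tile set that admits a tiling of $\Z^2$, but no computable tiling.
\end{enumerate}
\end{theorem}

\begin{cor}\label{cor:quadrant}\leavevmode
\begin{enumerate}[(a),nosep]
\item There is a tile set for which no algorithm decides whether a given seed extends to a tiling of $\N^2$.
\item There are a tile set and a seed that extends to a tiling of $\N^2$, but to no computable tiling.
\end{enumerate}
\end{cor}

\begin{proof}
Fold the plane along both axes. The new tile at $(i,j)\in\N^2$ consists of the four tiles $\omega(\pm i,\pm j)$ and two bits, which record whether $i=0$ and whether $j=0$. When a bit is set, we require the entries that describe the same point to agree. Two new tiles match horizontally if their four pairs of entries match in the appropriate directions, their second bits agree, and the first bit of the right tile is not set. Vertical matching is symmetric.

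Tilings of $\Z^2$ then correspond, computably in both directions, to new tilings of $\N^2$ with both bits set at the origin. This gives (b). A seed in $\Z^2$ extends if and only if one of finitely many explicit seeds in $\N^2$ extends, which gives (a).
\end{proof}

\section{Upho Posets and Factorial Languages}\label{sec:3}

In this section, we attach a factorial language to an arbitrary upho poset and use it to prove Theorem~\ref{thm:char}.

\subsection{Least Words}

Let $P$ be an upho poset, and put $c_n=|P_n|$. For each atom $a$, choose any isomorphism $\varphi_a\colon P\to V_a$. For a word $w=a_1\cdots a_n$ in the atoms, put
\[
\varphi_w=\varphi_{a_1}\circ\dots\circ\varphi_{a_n},\qquad[w]=\varphi_w(\hat0).
\]
Then $\varphi_w$ is an isomorphism from $P$ onto $V_{[w]}$, and $[uv]=\varphi_u([v])$. In particular, the elements covering $[u]$ are the $c_1$ distinct elements $[ua]$. Hence the words $w$ with $[w]=s$, which we call the \emph{words for $s$}, correspond bijectively to the saturated chains from $\hat0$ to $s$.

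Given a total order on the atoms, the \emph{least word} of $s$ is the lexicographically smallest word for $s$. If $s\ne\hat0$, its first letter is the smallest atom below $s$.

The next lemma is standard for monoids (compare \cite[Lemma~4.3]{FPZ}). Here $[u]=[u']$ need not imply $\varphi_u=\varphi_{u'}$, but it is enough that the two maps have the same image.

\begin{lemma}\label{lem:least}
The least words form a factorial language.
\end{lemma}

\begin{proof}
Let $uv$ be a least word. If $[v']=[v]$ with $v'<v$, then $uv'$ is a smaller word for $[uv]$, which is impossible. Suppose $[u']=[u]$ with $u'<u$. Then $[uv]\in V_{[u']}=\varphi_{u'}(P)$, so $[uv]=[u'v']$ for some word $v'$. Since $|u'|=|u|$, we have $u'v'<uv$, which is also impossible.
\end{proof}

Put $d_0=1$ and $d_n=c_n-c_{n-1}$ for $n\ge1$. For every atom $a$ we have
\begin{equation}\label{eq:dn}
|P_n\setminus V_a|=d_n.
\end{equation}

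\begin{lemma}\label{lem:order}
Suppose $c_1>3(c_3-c_1)^2$. Then the atoms have a total order, with smallest element $z$, such that every least word of length three that contains $z$ begins with $z$.
\end{lemma}

\begin{proof}
Put $\delta=c_3-c_1=d_2+d_3$, so that $0\le d_2\le\delta$. Call $s\in P_3$ \emph{exceptional} if $s\notin V_a$ for some atom $a$. The elements covered by such an $s$ also lie outside $V_a$. By \eqref{eq:dn}, $s$ covers at most $d_2$ elements, so it fails to cover at least $c_2-d_2=c_1$ elements of $P_2$.

On the other hand, each element of $P_2$ is covered by all but exactly $\delta$ elements of $P_3$. By double counting, the number of exceptional elements is at most
\[
\frac{c_2\delta}{c_1}=\delta+\frac{d_2\delta}{c_1}<\delta+1.
\]

Start with any total order on the atoms. For each exceptional $s$, let $a_s$ be the smallest atom below $s$, and list all words for $s$ that begin with $a_s$. These correspond to chains $\hat0\lessdot a_s\lessdot r\lessdot s$, so there are at most $d_2\le\delta$ of them. The whole list therefore involves at most $3\delta^2<c_1$ letters. Choose an atom $z$ that does not occur in it, and move $z$ to the bottom of the order.

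In the new order, let $w$ be a least word of length three that does not begin with $z$, and let $s=[w]$. Then $s\notin V_z$. Hence $s$ is exceptional, and the smallest atom below $s$ is still $a_s$. So $w$ is on our list and does not contain $z$.
\end{proof}

\begin{prop}\label{prop:necessary}
If $c_1>3(c_3-c_1)^2$, then $(1-x)F_P(x)=L(x)$ for some factorial language $L$. If $P$ comes from an LCH monoid with decidable word problem, then $L$ can be chosen decidable.
\end{prop}

\begin{proof}
Order the atoms as in Lemma~\ref{lem:order}. By \eqref{eq:dn}, exactly $d_n$ least words of length $n$ do not begin with $z$.

Suppose such a word has length at least three and contains $z$. Consider its first three letters if they include $z$, and otherwise the three letters ending at the first $z$. By Lemma~\ref{lem:least}, they form a least word. It contains $z$ but does not begin with $z$, contrary to Lemma~\ref{lem:order}.

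Hence the factorial language $L'$ of all least words avoiding $z$ has $|L'_n|=d_n$ for $n\ne2$, and $|L'_2|\le d_2$. It contains $d_1=c_1-1$ letters, and $d_2\le3(c_3-c_1)^2\le d_1\le d_1^2$. So we can add words of length two in these letters to obtain a factorial language $L$ with $|L_n|=d_n$ for all $n$.

In the monoid case, let $\varphi_a$ be left multiplication by $a$. Then $[w]$ is the element represented by $w$, so $L'$ is decidable. The language $L$ differs from $L'$ by a finite set.
\end{proof}

\subsection{The Characterization}

The converse is a special case of the convolution theorem \cite[Theorem~1.5]{FPZ}. We include a direct proof.

\begin{lemma}\label{lem:sufficient}
If $L\subseteq\bX^*$ is factorial, then $L(x)/(1-x)$ is a regular upho function.
\end{lemma}

\begin{proof}
Adjoin a new letter $z$ to $\bX$. For a word $w$, let $\sigma(w)$ be its longest suffix in $L$. Write $w\sim w'$ if $|w|=|w'|$ and $\sigma(w)=\sigma(w')$.

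Since $L$ is factorial, $\sigma(uv)=\sigma(\sigma(u)v)$. Hence $u\sim u'$ implies $uv\sim u'v$. If $v\sim v'$ and $v\ne v'$, then $v,v'\notin L$, so $\sigma(uv)=\sigma(v)=\sigma(v')=\sigma(uv')$. Thus $\sim$ is a congruence.

The quotient is left-cancellative, because $\sigma(v)$ is the suffix of $\sigma(uv)$ of length $\min(|v|,|\sigma(uv)|)$. Its elements of length $n$ are represented uniquely by the words $z^{n-|w|}w$ with $w\in L$ and $|w|\le n$. So its growth series is $L(x)/(1-x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
In view of Lemma~\ref{lem:normal}, Proposition~\ref{prop:necessary} gives (a)$\Rightarrow$(c), and Lemma~\ref{lem:sufficient} gives (c)$\Rightarrow$(b). The implication (b)$\Rightarrow$(a) is immediate.
\end{proof}

\begin{remark}
Some hypothesis is needed in Theorem~\ref{thm:char}. For the binary tree, $(1-x)F_P(x)=1+x+2x^2+\cdots$ is not a Hilbert series.
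\end{remark}

\section{Hilbert Series and Weighted Digraphs}\label{sec:4}

In this section, we reduce an existence problem for weighted digraphs to the recognition of Hilbert series. From now on, we fix
\[
N=10^4.
\]

\subsection{The Series of a Triple}

A \emph{weighted digraph} $\Gamma$ is a possibly infinite digraph whose vertices have weights in $\N$, with finitely many vertices of each weight. A \emph{$2$-walk} is a triple of vertices $(u,v,w)$ such that $(u,v)$ and $(v,w)$ are edges. The weight of an edge or a $2$-walk is the sum of the weights of its entries. Let $A_\Gamma(t)$, $B_\Gamma(t)$, and $C_\Gamma(t)$ count the vertices, edges, and $2$-walks by weight. We call $\Gamma$ \emph{computable} if its vertices and edges of weight $n$ can be computed from $n$.

\begin{definition}
A triple $(A,B,C)$ of series in $\N[[t]]$ is \emph{realizable} if some weighted digraph $\Gamma$ satisfies
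\[
A_\Gamma=A,\qquad B_\Gamma=B,\qquad C_\Gamma\ge C.
\]
It is \emph{realizable modulo $t^m$} if some $\Gamma$ satisfies these conditions in all degrees less than $m$. We allow $m=\infty$. The triple is \emph{admissible} if $A(0)=B(0)=C(0)=0$ and $[t^n]A\le N^n$ for all $n$.
\end{definition}

For an admissible triple, define
\begin{gather}
G^{(r)}(x)=\sum_{\substack{n\ge3\\ n\equiv r\ (\mathrm{mod}\ 10)}}N^{n-3}x^n,\qquad S(x)=1+\frac{x}{1-Nx},\notag\\
W(x)=1+xA(x^{10})+\Big(G^{(2)}+x^2B(x^{10})\Big)+\Big(G^{(3)}+2xA(x^{10})G^{(2)}+x^3C(x^{10})\Big)+G^{(7)},\label{eq:W}\\
g(x)=\frac1{1-Nx}+xS(x)^2W(x).\label{eq:g}
\end{gather}
We call $g$ the \emph{series of the triple}. We write $W_n$ and $g_n$ for the coefficients of $W$ and $g$, and use the same convention for other series in $x$.

The four nonconstant groups of terms in \eqref{eq:W} have degrees congruent to $1,2,3,7$ modulo $10$, respectively. We have $W_1=W_2=0$, and
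\begin{equation}\label{eq:S2}
[x^j]S^2=2N^{j-1}+(j-1)N^{j-2}\qquad(j\ge1).
\end{equation}
It follows that
\begin{equation}\label{eq:gfirst}
g_1=N+1,\qquad g_2=N^2+2,\qquad g_3=N^3+2N+1,\qquad g_n\ge(n-2)N^{n-3}.
\end{equation}

The main result of this section is the following.

\begin{theorem}\label{thm:rigid}
There is an absolute constant $m_0\ge1$ such that the following hold for every admissible triple $(A,B,C)$ with series $g$.
\begin{enumerate}[(a),nosep]
\item If the triple is realizable, then $g(x)$ is the complexity series of a subshift, and $g(x)+kx$ is a Hilbert series for every $k\in\N$.
\item Let $m_0\le m\le\infty$. If a factorial language $L$ has $|L_n|=g_n$ for all $2\le n\le10m+10$, then the triple is realizable modulo $t^m$. If $m=\infty$ and $L$ is decidable, then it is realized by a computable digraph.
\end{enumerate}
\end{theorem}

Part (b) does not restrict the number of letters of $L$. This freedom will allow us to apply Theorem~\ref{thm:char}.

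\subsection{From Digraphs to Languages}

A \emph{bottleneck digraph} has vertex set $\bY\sqcup\{\sharp\}$, where $|\bY|=N$. Its edges are all pairs in $\bY\times\bY$, together with $(\alpha,\sharp)$ and $(\sharp,\beta)$ for some $\alpha,\beta\in\bY$, possibly equal. We regard its walks as words in the vertices.

A walk is \emph{framed} if its first and last letters are $\sharp$. The \emph{span} of a framed walk $w$ is $|w|-1$, and its \emph{residue} is its span modulo $10$. Framed walks form a monoid with identity $\sharp$ under the product
\[
(u\sharp)*(\sharp v)=u\sharp v,
\]
and spans add. This monoid is freely generated by the \emph{blocks}, which are the framed walks with exactly two occurrences of $\sharp$. There is no block of span $1$ and at most one of span $2$. For $n\ge3$, the blocks of span $n$ are the $N^{n-3}$ words $\sharp\beta u\alpha\sharp$ with $u\in\bY^{n-3}$. Thus $G^{(r)}$ counts the blocks of residue $r$ and span at least $3$.

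A set $K$ of framed walks is \emph{closed} if $\sharp\in K$ and if $w*w'\in K$ implies $w,w'\in K$. Let $K(x)$ count $K$ by span. Let $\overline K$ consist of all words in $\bY^*$, together with all words $uwv$ in which $w\in K$, the word $u$ is empty or lies in $\bY^*\alpha$, and the word $v$ is empty or lies in $\beta\bY^*$. This decomposition is unique, so
\begin{equation}\label{eq:Kbar}
\overline K(x)=\frac1{1-Nx}+xS(x)^2K(x).
\end{equation}
If $K$ is closed, then $\overline K$ is factorial, and each of its words extends in both directions.

\begin{proof}[Proof of Theorem~\ref{thm:rigid}(a)]
Let $\Gamma$ realize the triple, and fix a bottleneck digraph. By admissibility, we can identify the vertices of $\Gamma$ of weight $n$ with distinct blocks of span $10n+1$. Choose a set of $2$-walks of $\Gamma$ counted exactly by $C$. Let $K$ consist of $\sharp$ and the following framed walks:
\begin{itemize}[nosep]
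\item the vertices of $\Gamma$;
\item all blocks of span at least $3$ and residue $2$, $3$, or $7$;
\item $u*v$ for each edge $(u,v)$, and $u*v*w$ for each chosen $2$-walk $(u,v,w)$;
\item $v*b$ and $b*v$ for each vertex $v$ and each block $b$ of span at least $3$ and residue $2$.
\end{itemize}
Then $K$ is closed and $K(x)=W(x)$. By \eqref{eq:Kbar}, $\overline K$ is the language of a subshift with complexity series $g(x)$. Adding $k$ new letters, used only as words of length one, gives a factorial language counted by $g(x)+kx$.
\end{proof}

\subsection{Rigidity}

We now show that every factorial language with the coefficients $g_n$ has the form $\overline K$. The first step determines the words of length two. It rests on a stability statement for $0$--$1$ matrices of nearly maximal spectral radius, in the spirit of \cite{BH,Fri}.

\begin{lemma}\label{lem:spectral}
If a finite digraph has $N^2+2$ edges and spectral radius at least $N$, then there is a set $\bY$ of $N$ vertices such that every pair in $\bY\times\bY$ is an edge.
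\end{lemma}

\begin{proof}
Let $M$ be the adjacency matrix and $\lambda\ge N$ its spectral radius. Choose a nonnegative vector $u$ with $Mu=\lambda u$ and $\sum_iu_i^2=\lambda$. Since $u^{\mathsf T}Mu=\lambda^2$, we have
\begin{equation}\label{eq:frob}
\sum_{i,j}(M_{ij}-u_iu_j)^2=N^2+2-\lambda^2\le2.
\end{equation}
The diagonal terms show that $u_j<2$ for all $j$. Since $\sum_iu_i^2\ge N$, some $i$ with $u_i>0$ satisfies
\[
\sum_j(M_{ij}-u_iu_j)^2\le 2u_i^2/N.
\]
Put $\bY=\{j\mid M_{ij}=1\}$, $a=1/u_i$, and $\epsilon=1/70>\sqrt{2/N}$. Then $|u_j-a|\le\epsilon$ for $j\in\bY$, and $u_j\le\epsilon$ for $j\notin\bY$.

The set $\bY$ is nonempty because $\lambda u_i>0$, so $a<2+\epsilon$. Hence $u_i>\epsilon$, which gives $i\in\bY$ and $|a^{-1}-a|\le\epsilon$. As $1$ lies between $a$ and $a^{-1}$, we get $|a-1|\le\epsilon$.

Let $\chi$ be the indicator vector of $\bY$. We have shown that $|u_j-\chi_j|\le2\epsilon$ for all $j$, so $|u_ju_k-\chi_j\chi_k|<0.1$ for all $j,k$. Each entry in which $M$ differs from $\chi\chi^{\mathsf T}$ therefore contributes more than $0.81$ to \eqref{eq:frob}, and there are at most two such entries. Thus $N^2\le|\bY|^2\le N^2+4$, so $|\bY|=N$. Now $M$ has two more ones than $\chi\chi^{\mathsf T}$ and differs from it in at most two entries. Hence $M\ge\chi\chi^{\mathsf T}$ entrywise.
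\end{proof}

\begin{lemma}\label{lem:bottleneck}
There is an absolute constant $n_0\ge2$ with the following property. If $g$ is the series of an admissible triple, and a factorial language $L$ has $|L_2|=g_2$ and $|L_{n_0}|=g_{n_0}$, then $L_2$ is the edge set of a bottleneck digraph.
\end{lemma}

\begin{proof}
Consider a digraph with $N^2+2$ edges and no isolated vertices that is not a bottleneck digraph. We claim that it has $O(N^n)$ walks on $n$ vertices.

This is clear if its spectral radius is less than $N$. Otherwise, by Lemma~\ref{lem:spectral}, it consists of $\bY\times\bY$ and two extra edges. A walk can leave $\bY$ and return only if these edges have the form $(\alpha,\sharp)$ and $(\sharp,\beta)$, which we have excluded. So each walk consists of $i$ extra edges, then edges inside $\bY$, then $j$ extra edges, for some $i,j\ge0$. The number of walks is $O\big(\sum_{i,j}2^{i+j}N^{n-i-j}\big)=O(N^n)$, as claimed.

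There are finitely many such digraphs up to isomorphism. Hence we can choose $n_0$ so that each has fewer than $(n_0-2)N^{n_0-3}$ walks on $n_0$ vertices. The words of $L_{n_0}$ are walks in the digraph with edge set $L_2$, so the lemma follows from \eqref{eq:gfirst}.
\end{proof}

Put $m_0=n_0$. For the rest of this section, let $L$ and $m$ be as in Theorem~\ref{thm:rigid}(b). Discard the letters of $L$ that occur in no word of length two. By Lemma~\ref{lem:bottleneck}, $L$ now consists of walks in a bottleneck digraph, and $|L_n|=g_n$ for all $0\le n\le10m+10$. Let $K$ be the set of framed walks in $L$. It is closed, and $L\subseteq\overline K$.

We use the following property of the set of residues $\mathcal R=\{1,2,3,7\}\subseteq\Z/10\Z$:
\begin{equation}\label{eq:residues}
\text{if }r,\ r',\ r+r'\in\mathcal R,\text{ then }(r,r')\in\{(1,1),(1,2),(2,1)\}.
\end{equation}

The next proposition is the key step. A priori, $L$ could contain too many framed walks and compensate by omitting other words. But an omitted word has $N$ omitted extensions at its free end, whereas a framed walk has only one extension at each end. So the compensation would need a large new surplus of framed walks in every span, and residue $7$ cannot supply one.

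\begin{prop}\label{prop:framed}
We have $K_n=W_n$ for all $n\le10m$.
\end{prop}

\begin{proof}
Let $D(x)$ count the words of $\overline K\setminus L$ by length, and put $\Delta(x)=x(K(x)-W(x))$. By \eqref{eq:g} and \eqref{eq:Kbar},
\begin{equation}\label{eq:D}
D(x)=S(x)^2\Delta(x)\quad\text{in all degrees at most }10m+10.
\end{equation}
It suffices to show that $D_n=0$ for all $n\le10m+1$. Suppose not, and let $\ell\le10m+1$ be minimal with $D_\ell>0$. Then $\Delta_n=0$ for $n<\ell$. Put
\[
\mu_n=D_n/N^n,\qquad\nu_n=\Delta_n/N^n.
\]

\emph{Step 1: omitted words persist.}
A word of $\overline K\setminus L$ is nonempty and not framed, so it begins or ends with a letter of $\bY$. Adding letters of $\bY$ at that end gives another word of $\overline K$, which is not in $L$ because $L$ is factorial. At least half of the omitted words of a given length can be extended at the same end. Therefore
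\begin{equation}\label{eq:mu}
\mu_k\le2\mu_n\qquad\text{whenever }k\le n.
\end{equation}
In particular, $\mu_n>0$ for all $n\ge\ell$.

\emph{Step 2: the surplus is large in ten consecutive degrees.}
We claim that
\begin{equation}\label{eq:nu}
\mu_n/2\le\nu_n\le\mu_n\qquad\text{for }\ell\le n\le\ell+9.
\end{equation}
For these $n$, equations \eqref{eq:S2} and \eqref{eq:D} give
\[
\mu_n=\nu_n+\sum_{k=\ell}^{n-1}\nu_k\left(\frac2N+\frac{n-k-1}{N^2}\right).
\]
By induction and \eqref{eq:mu}, each $\nu_k$ in the sum lies between $0$ and $2\mu_n$. So the sum lies between $0$ and $9\cdot2\mu_n\cdot3/N\le\mu_n/2$. This proves \eqref{eq:nu}.

\emph{Step 3: the surplus is small in residue $7$.}
Choose $n$ with $\ell\le n\le\ell+9$ and $n-1\equiv7\pmod{10}$. Then $W_{n-1}$ is the number of all blocks of span $n-1$. Hence $\Delta_n=K_{n-1}-W_{n-1}$ is at most the number of elements of $K$ of span $n-1$ that are not blocks.

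Each of these is a product of two elements of $K$ of positive span. By \eqref{eq:residues}, one of the two factors has residue outside $\mathcal R$. Write its span as $k-1$, so that $k<n$. Then $W_{k-1}=0$, so there are exactly $K_{k-1}=\Delta_k$ choices for this factor. In particular, $k\ge\ell$. The other factor has span $j=n-k\le9$, so there are at most $(N+1)^{j-1}\le2N^{j-1}$ choices for it. Allowing for the two orders of the factors, we obtain
\[
\Delta_n\le\sum_{k=\ell}^{n-1}4N^{n-k-1}\Delta_k.
\]
Here we have included all $k$ in the range, which is allowed since $\Delta_k\ge0$ by \eqref{eq:nu}. By \eqref{eq:mu} and \eqref{eq:nu},
\[
\nu_n\le\frac4N\sum_{k=\ell}^{n-1}\nu_k\le\frac{72}{N}\,\mu_n<\frac{\mu_n}2.
\]
This contradicts \eqref{eq:nu}.
\end{proof}

\subsection{From Languages to Digraphs}

It remains to read off a weighted digraph from $K$.

\begin{proof}[Proof of Theorem~\ref{thm:rigid}(b)]
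We consider only framed walks of span less than $10m$. Accordingly, relations between series are understood modulo $x^{10m}$ or modulo $t^m$.

By Proposition~\ref{prop:framed}, every element of $K$ other than $\sharp$ has span at least $3$ and residue in $\mathcal R$. Since $K$ is closed, \eqref{eq:residues} shows that:
\begin{itemize}[nosep]
\item an element of residue $1$ is a block;
\item an element of residue $2$ is a block, or a product of two blocks of residue $1$;
\item an element of residue $3$ is a block, a product of two blocks of residues $1$ and $2$ in either order, or a product of three blocks of residue $1$.
\end{itemize}

Define a weighted digraph $\Gamma'$ as follows. Its vertices of weight $n$ are the blocks in $K$ of span $10n+1$, and $(u,v)$ is an edge if $u*v\in K$. Let $x^2J(x^{10})$ count the blocks of residue $2$ and span at least $3$ that are \emph{not} in $K$.

Comparing $K(x)$ with \eqref{eq:W} in residues $1$ and $2$ gives
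\[
A_{\Gamma'}=A,\qquad B_{\Gamma'}=B+J.
\]
If $u,v,w$ are vertices and $u*v*w\in K$, then $(u,v,w)$ is a $2$-walk. So residue $3$ gives
\[
G^{(3)}+2xA(x^{10})G^{(2)}+x^3C(x^{10})\le G^{(3)}+2xA(x^{10})\big(G^{(2)}-x^2J(x^{10})\big)+x^3C_{\Gamma'}(x^{10}),
\]
that is, $C_{\Gamma'}\ge C+2AJ$.

Since $J\le B_{\Gamma'}$, we can delete $[t^n]J$ edges of weight $n$ for every $n$. Call the resulting digraph $\Gamma$. The $2$-walks that use a given edge of weight $n$ are counted by a series that is at most $2t^nA$. Hence
\[
A_\Gamma=A,\qquad B_\Gamma=B,\qquad C_\Gamma\ge C_{\Gamma'}-2AJ\ge C.
\]
If $m=\infty$ and $L$ is decidable, then $\Gamma'$ and $J$ are computable. Deleting the lexicographically first edges of each weight makes $\Gamma$ computable.
\end{proof}

\section{Systems of Power Series Inequalities}\label{sec:5}

In this section, we show that realizability of triples can express quadratic inequalities between power series, and that these in turn can express tilings.

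\begin{definition}
A \emph{simple system} has unknowns $X_1,\dots,X_n\in\N[[t]]$, bounds $X_k\le U_k$, and finitely many inequalities, indexed by $r$, of the form
\begin{equation}\label{eq:simple}
X_{i(r)}X_{j(r)}+\sum_{k\in I_r}Q_{r,k}\,X_k^{\varepsilon(r,k)}\ge T_r.
\end{equation}
Here $U_k,Q_{r,k},T_r\in\N[[t]]$ are given series, $\varepsilon(r,k)$ is a sign, and we write
\[
X_k^+=X_k,\qquad X_k^-=U_k-X_k.
\]
We require that all the indices $i(r),j(r)$ are distinct as $r$ varies, and that $I_r\subseteq\{1,\dots,n\}$ contains neither $i(r)$ nor $j(r)$. The number $n$, the indices, the sets $I_r$, and the signs form the \emph{shape} of the system.
\end{definition}

An inequality without the product term can be put in the form \eqref{eq:simple} by adding two new unknowns with bound $0$.

\subsection{From Systems to Triples}

\begin{prop}\label{prop:system}
Consider a simple system and a constant $\kappa$ such that the coefficient of $t^i$ in each $U_k$ and each $Q_{r,k}$ is at most $\kappa^{i+1}$. Then there is an admissible triple $(A,B,C)$ that is realizable if and only if the system has a solution. A computable realization yields a computable solution.

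Each of $A,B,C$ is a finite sum of terms $t^eF(t^d)$, where $F$ is one of $1,U_k,Q_{r,k},T_r$. The integer $d$ and the exponents $e$ depend only on the shape and on $\kappa$.
\end{prop}

\begin{proof}
Let $\Lambda$ be the free abelian group with basis $\eta,\theta_1,\dots,\theta_n$. We call its elements \emph{types}. Put $\rho_r=\theta_{i(r)}+\theta_{j(r)}$. We prescribe the following types and series, where $k\in I_r$ in the rows involving both $r$ and $k$.
\[
\begin{array}{l|l|l}
&\text{type}&\text{series}\\\hline
\text{the two \emph{hubs} }h_\pm&\pm\eta&1\\
\text{vertices of class }(k,\pm)&\theta_k\mp\eta&U_k\\
\text{vertices of class }(r,k)&\rho_r-\theta_k-\eta&Q_{r,k}\\\hline
\text{$k$-edges}&\theta_k&U_k\\
\text{$(r,k)$-edges}&\rho_r-\theta_k-\eta+\varepsilon(r,k)\eta&Q_{r,k}\\\hline
\text{$r$-walks}&\rho_r-\eta&T_r
\end{array}
\]
The elements $\theta_k$ and $\rho_r-\theta_k$ (for $k\in I_r$) are pairwise distinct. Hence the vertex types are distinct, and so are the edge types. Each edge type is a sum of two vertex types, and each walk type is a sum of three.

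\emph{Step 1: encoding types by weights.}
Choose a homomorphism $\pi\colon\Lambda\to\Z$ that is injective on the finite set of sums of at most three vertex types. Choose an integer $s$ so large that $\pi(\tau)+s\ge1$ and $N^{\pi(\tau)+s}\ge\kappa$ for every vertex type $\tau$. Choose $d$ larger than three times each of the numbers $\pi(\tau)+s$. Writing $F_\tau$ for the series in the table, put
\[
A=\sum_{\text{vertex types}}t^{\pi(\tau)+s}F_\tau(t^d),\quad
B=\sum_{\text{edge types}}t^{\pi(\tau)+2s}F_\tau(t^d),\quad
C=\sum_{\text{walk types}}t^{\pi(\tau)+3s}F_\tau(t^d).
\]
This triple is admissible by the choice of $s$ and $d$.

If $A_\Gamma=A$, then each vertex has weight $\pi(\tau)+s+d\lambda$ for a unique vertex type $\tau$ and a unique \emph{level} $\lambda\in\N$. Define the type and level of an edge or a $2$-walk by summing over its entries. By the choice of $\pi$ and $d$, these are determined by its weight.

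Thus $\Gamma$ realizes the triple exactly when three conditions hold. All vertices and edges have listed types. The vertices and edges of each type, counted by level, have the listed series. Finally, the $2$-walks of type $\rho_r-\eta$, counted by level, have series at least $T_r$.

\emph{Step 2: the possible edges.}
Call the sum of the $\theta$-coordinates of a type its \emph{degree}. The hubs have degree $0$, while all other vertex types and all edge types have degree $1$. So every edge joins a hub to a non-hub. Comparing coordinates, we see that a $k$-edge joins $h_\varepsilon$ to a vertex of class $(k,\varepsilon)$ for some sign $\varepsilon$, and that an $(r,k)$-edge joins $h_{\varepsilon(r,k)}$ to a vertex of class $(r,k)$.

\emph{Step 3: the possible $r$-walks.}
An $r$-walk has degree $2$, so its middle vertex is a hub and its ends are not. Modulo $\eta$, the types of its ends add up to $\rho_r$. There are three cases.
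\begin{itemize}
\item Suppose $\theta_k+\theta_l=\rho_r$. Then $\{k,l\}=\{i(r),j(r)\}$. If the hub is $h_\varepsilon$, then the walk has type $\rho_r-\varepsilon\eta$, so the hub is $h_+$.
\item Suppose $\theta_l+(\rho_{r'}-\theta_k)=\rho_r$. If $r'\ne r$, then $\rho_{r'}-\rho_r$ has four nonzero coordinates and cannot equal $\theta_k-\theta_l$. So $r'=r$ and $l=k$.
\item Suppose $(\rho_{r'}-\theta_k)+(\rho_{r''}-\theta_l)=\rho_r$, where $k\in I_{r'}$ and $l\in I_{r''}$. The coordinate of $\theta_{i(r)}$ shows that $r\in\{r',r''\}$, say $r=r'$. Then $\rho_{r''}=\theta_k+\theta_l$, which contradicts $l\in I_{r''}$.
\end{itemize}
So an $r$-walk consists either of an $i(r)$-edge and a $j(r)$-edge at $h_+$, or of a $k$-edge and an $(r,k)$-edge at $h_{\varepsilon(r,k)}$. Such a pair of edges forms exactly one $r$-walk if one edge enters the hub and the other leaves it, and forms none otherwise. Since the hubs have level $0$, the level of the walk is the sum of the levels of the two edges.

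\emph{Step 4: the equivalence.}
Given a realization, let $X_k$ count the $k$-edges at $h_+$ by level. Then $X_k\le U_k$, and $X_k^-$ counts the $k$-edges at $h_-$. By Step 3, the series of $r$-walks is at most the left side of \eqref{eq:simple}. So $(X_k)$ is a solution, and it is computable if the realization is.

Conversely, given a solution, take the vertices prescribed in the table. Join $h_\pm$ to a set of vertices of class $(k,\pm)$ counted by $X_k^\pm$. Join $h_{\varepsilon(r,k)}$ to every vertex of class $(r,k)$. Direct the $k$-edges away from the hubs if $k=j(r)$ for some $r$, and toward the hubs otherwise. Direct the $(r,k)$-edges oppositely to the $k$-edges. Then the series of $r$-walks equals the left side of \eqref{eq:simple}, and we have a realization.
\end{proof}

\subsection{From Tilings to Systems}

We place the tile at $(i,j)$ in degree $2^i3^j$, as in the study of multiplicative subshifts \cite{PSSS}. To compare degree $n$ with degrees $2n$ and $3n$, we use the Frobenius congruence. Frobenius is a familiar source of undecidability for power series in positive characteristic \cite{Phe}; see also \cite{JO} for related results on equations over sets of integers.

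\begin{prop}\label{prop:tiling}
Fix a tile set, and put $U=t/(1-t)$. From a seed in $\N^2$ one can compute a simple system that has a solution if and only if the seed extends to a tiling of $\N^2$. A computable solution yields a computable tiling extending the seed.

The seed affects only certain right sides $T_r$, which are polynomials in $t$. All other given series are polynomials in $U$ of degree at most three.
\end{prop}

\begin{proof}
For $a\in\Omega$ and $\ell\in\{2,3\}$, take unknowns $E_a$ and $R_{a,\ell}$ with bound $U$, and unknowns $Z_{a,\ell}$ and $M_{a,\ell}$ with bound $U^\ell$. Impose the conditions
\begin{gather}
\sum_{a\in\Omega}E_a=U,\label{eq:t1}\\
Z_{a,2}=E_aE_a,\qquad Z_{a,3}=Z_{a,2}E_a,\qquad Z_{a,\ell}=R_{a,\ell}+\ell M_{a,\ell},\label{eq:t2}\\
R_{a,2}+E_b\le U\ \text{ if }(a,b)\notin\mathcal H,\qquad R_{a,3}+E_b\le U\ \text{ if }(a,b)\notin\mathcal V,\label{eq:t3}\\
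E_a\ge\sum_{(i,j)\text{ seeded with }a}t^{2^i3^j}.\label{eq:t4}
\end{gather}

Condition \eqref{eq:t1} says that $E_a=\sum_{\gamma(n)=a}t^n$ for some map $\gamma\colon\Z_{>0}\to\Omega$. By \eqref{eq:t2},
\[
R_{a,\ell}\equiv E_a(t)^\ell\equiv E_a(t^\ell)\pmod\ell.
\]
Both $R_{a,\ell}$ and $E_a(t^\ell)$ have coefficients in $\{0,1\}$, so they are equal. Conversely, for any $\gamma$, the choices $Z_{a,\ell}=E_a^\ell$, $R_{a,\ell}=E_a(t^\ell)$, and $M_{a,\ell}=(E_a^\ell-E_a(t^\ell))/\ell$ lie in $\N[[t]]$, respect the bounds, and satisfy \eqref{eq:t2}.

Condition \eqref{eq:t3} now says that $(\gamma(n),\gamma(2n))\in\mathcal H$ and $(\gamma(n),\gamma(3n))\in\mathcal V$ for all $n$. So a solution gives a tiling $\omega(i,j)=\gamma(2^i3^j)$, which extends the seed by \eqref{eq:t4}. Conversely, a tiling $\omega$ extending the seed gives a solution through $\gamma(2^i3^jn)=\omega(i,j)$ for $\gcd(n,6)=1$.

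It remains to make the system simple. Consider a product equation $Z=XY$ in \eqref{eq:t2}, where the three unknowns have bounds $U_Z,U_X,U_Y$. Introduce new unknowns $X',X''$ with bound $U_X$ and $Y',Y''$ with bound $U_Y$, subject to
\[
X'=X,\qquad X''=X,\qquad Y'=Y,\qquad Y''+Y=U_Y.
\]
Replace $Z=XY$ by
\[
X'Y'+Z^-\ge U_Z,\qquad X''Y''+Z+U_YX^-\ge U_XU_Y.
\]
These have the form \eqref{eq:simple}, and they are equivalent to $XY\ge Z$ and $Z\ge XY$, respectively.

All remaining conditions are linear. Split each equation into two inequalities, and write each inequality with the unknowns on the larger side. Substitute $-X_k=X_k^--U_k$ wherever an unknown has a negative coefficient, and move the known terms to the right. The resulting right sides lie in $\N[[t]]$. This is clear except for $\sum_aE_a\le U$, for $Y''+Y\le U_Y$, and for \eqref{eq:t3}, where the right sides are $(|\Omega|-1)U$, $U_Y$, and $U$. Finally, add a product of two new unknowns with bound $0$ to each linear inequality.
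\end{proof}

\section{Undecidability and Hardness}\label{sec:6}

In this section, we prove the remaining theorems of the introduction. For an admissible triple with series $g$, put
\begin{equation}\label{eq:f}
k_0=10^{25}-N-2,\qquad f(x)=\sum_{n\ge0}c_nx^n=\frac{g(x)+k_0x}{1-x}.
\end{equation}
By \eqref{eq:gfirst}, $c_1=10^{25}$ and $c_3-c_1=N^3+N^2+2N+3<1.1\cdot10^{12}$. So $f$ satisfies the hypothesis of Theorem~\ref{thm:char}.

\subsection{Rational Series}

\begin{lemma}\label{lem:equiv}
For an admissible triple, the following are equivalent:
\begin{enumerate}[(a),nosep]
\item the triple is realizable;
\item $g$ is the complexity series of a subshift;
\item $g$ is a Hilbert series;
\item $f$ is a regular upho function;
\item $f$ is an upho function.
\end{enumerate}
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:char}, each of (d) and (e) says that $g(x)+k_0x$ is a Hilbert series. So (a) implies the other four statements by Theorem~\ref{thm:rigid}(a). Conversely, by Lemma~\ref{lem:normal}, each of the other four provides a factorial language with $|L_n|=g_n$ for all $n\ge2$. This implies (a) by Theorem~\ref{thm:rigid}(b) with $m=\infty$.
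\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:hilbert}]
Fix the tile set of Corollary~\ref{cor:quadrant}(a). Given a seed, Propositions~\ref{prop:tiling} and~\ref{prop:system} produce an admissible triple that is realizable if and only if the seed extends. The shape of the system, the constant $\kappa$, and the integer $d$ do not depend on the seed. Each of $A,B,C$ is an integer polynomial, computable from the seed, divided by $(1-t^d)^3$. Put
\[
q(x)=(1-x)(1-Nx)^2(1-N^{10}x^{10})(1-x^{10d})^3.
\]
By \eqref{eq:W}, \eqref{eq:g}, and \eqref{eq:f}, both $qf$ and $qg$ are integer polynomials computable from the seed. By Lemma~\ref{lem:equiv}, an algorithm for any of the four recognition problems would decide whether the seed extends. This contradicts Corollary~\ref{cor:quadrant}(a).
\end{proof}

\begin{remark}
All the series $f$ in this proof have positive, increasing coefficients and the same values of $c_1,c_2,c_3$. Their poles have the form $\zeta$ or $\zeta/N$, where $\zeta$ is a root of unity. In particular, the undecidability does not come from any difficulty in determining the signs of a linear recurrence sequence.
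\end{remark}

\subsection{Finitely Many Coefficients}

\begin{proof}[Proof of Theorem~\ref{thm:np}]
We reduce from \textsc{Set Splitting}, which is NP-complete \cite[Problem~SP4]{GJ}. Given subsets $H_1,\dots,H_b$ of $\{1,\dots,a\}$, it asks for a subset such that every $H_j$ meets both that subset and its complement. Put
\[
U=\sum_{i=1}^at^i,\qquad Q=\sum_{j=1}^b\sum_{i\in H_j}t^{2aj-i},\qquad T=\sum_{j=1}^bt^{2aj}.
\]
A series $X\in\N[[t]]$ with $X\le U$ is the indicator of a subset, and $[t^{2aj}]QX$ is the size of its intersection with $H_j$. So the instance is solvable if and only if the system
\[
QX^+\ge T,\qquad QX^-\ge T
\]
has a solution. After adding four unknowns with bound $0$, this is a simple system of a fixed shape, with $\kappa=1$. Proposition~\ref{prop:system} turns it into an admissible triple of polynomials with coefficients in $\{0,1\}$ and degrees $O(ab)$.

Let $m$ be the least integer that is at least $m_0$ and exceeds these degrees, and put $n=10m+10$. If the triple is realizable modulo $t^m$, then it is realizable, since we may delete all vertices and edges of weight at least $m$. The numbers $g_1,\dots,g_n$ and $c_1,\dots,c_n$ have $O(m)$ digits and are computable in polynomial time.

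If the triple is realizable, then $f$ is an upho function. Moreover, $1+g_1x+\dots+g_nx^n$ is a Hilbert series, because the words of length at most $n$ in a factorial language form a factorial language.

Conversely, suppose that this polynomial is a Hilbert series, or that some upho function begins with $1+c_1x+\dots+c_nx^n$. By Lemma~\ref{lem:normal} or Proposition~\ref{prop:necessary}, respectively, some factorial language has $|L_i|=g_i$ for $2\le i\le n$. By Theorem~\ref{thm:rigid}(b), the triple is realizable modulo $t^m$, and hence realizable.
\end{proof}

\subsection{Noncomputable Realizations}

\begin{proof}[Proof of Theorem~\ref{thm:noncomp}]
Apply Propositions~\ref{prop:tiling} and~\ref{prop:system} to the tile set and seed of Corollary~\ref{cor:quadrant}(b). The resulting triple is realizable. By Lemma~\ref{lem:equiv}, the rational series $f$ is a regular upho function, and the rational series $g$ is a Hilbert series.

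Suppose that $f$ is the growth series of an LCH monoid with decidable word problem, or that $g$ is the Hilbert series of a finitely presented standard graded algebra. By Proposition~\ref{prop:necessary} or Lemma~\ref{lem:normal}, some decidable factorial language has $|L_n|=g_n$ for all $n\ge2$. Theorem~\ref{thm:rigid}(b) then gives a computable realization of the triple. By Propositions~\ref{prop:system} and~\ref{prop:tiling}, the seed extends to a computable tiling, a contradiction.
\end{proof}

\begin{remark}
The greedy constructions of \cite[Sections~4.2 and~7.4]{FPZ} compute the relations of length $n$ from the first $n$ coefficients of a series. If they succeed on a rational series, they produce a decidable factorial language and an LCH monoid with decidable word problem, respectively. Hence they fail on the series $g$ and $f$ above, and \cite[Conjectures~4.9 and~7.9]{FPZ} are false. The same argument applies to any other computable rule for choosing the relations degree by degree.
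\end{remark}

\section{Further Directions}\label{sec:7}

\subsection{Regularity of Upho Functions}

Although some upho posets are not regular \cite{Mat}, Theorem~\ref{thm:char} shows that rank sizes cannot detect this when $c_1>3(c_3-c_1)^2$. We do not know whether they can detect it in general.

\begin{question}
Is every upho function a regular upho function?
\end{question}

\subsection{Smaller Classes of Series}

Our reduction stores its input in the numerator of a rational function. It therefore does not settle the case of reciprocals of polynomials \cite[Question~7.12]{FPZ}, which includes the rank-generating functions of upho lattices. The proof of Proposition~\ref{prop:framed} also depends on exponential growth.

\begin{question}
Is it decidable, given $h(x)\in1+x\Z[x]$, whether $1/h(x)$ is an upho function?
\end{question}

\begin{question}
Is it decidable whether a rational series with polynomially bounded coefficients is an upho function, or whether it is a Hilbert series?
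\end{question}

\end{document}
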